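\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27truemm]{geometry}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Cor}[Th]{Corollary}
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Lem}[Th]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Th]{Definition}
\theoremstyle{remark}
\newtheorem{Rem}[Th]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\Db}{\mathsf{D}^{\mathrm{b}}}
\newcommand{\Kb}{\mathsf{K}^{\mathrm{b}}}
\DeclareMathOperator{\module}{\mathsf{mod}}
\DeclareMathOperator{\proj}{\mathsf{proj}}
\DeclareMathOperator{\Hom}{\mathsf{Hom}}
\DeclareMathOperator{\End}{\mathsf{End}}
\DeclareMathOperator{\Aut}{\mathsf{Aut}}
\DeclareMathOperator{\Ext}{\mathsf{Ext}}
\DeclareMathOperator{\rad}{\mathsf{rad}}
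\DeclareMathOperator{\ind}{\mathsf{ind}}
\DeclareMathOperator{\simp}{\mathsf{sim}}
\DeclareMathOperator{\Ker}{\mathsf{Ker}}

\title{Endomorphism rings of semibricks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $A$ be a finite-dimensional algebra over an arbitrary field.
We prove that the objects of any 2-term simple-minded collection
can be matched with the simple $A$-modules so that matched objects
have isomorphic endomorphism rings.
The matching can be chosen equivariant for any group of automorphisms
preserving the collection.
This answers a question of Asai, and is deduced from a theorem on kernels
of surjective derivations.
We also give a hereditary Artinian ring for which the analogues of
Demonet's conjecture, Enomoto's semibrick conjecture and
the second brick-Brauer--Thrall conjecture all fail,
and we disprove the conjecture that quantum dilogarithms
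represent the picture group of a Dynkin quiver faithfully.
\end{abstract}

\maketitle
\tableofcontents
\setcounter{section}{-1}

\section{Introduction}

Let $A$ be a finite-dimensional algebra over a field $K$ with $n$ simple modules.
A \textit{brick} is a module whose endomorphism ring is a division algebra,
and a \textit{semibrick} is a set of pairwise Hom-orthogonal bricks.
Asai \cite{Asai} showed that the \textit{left finite} semibricks,
those generating functorially finite torsion classes,
correspond bijectively to the support $\tau$-tilting modules of \cite{AIR}
and to the 2-term simple-minded collections of \cite{KY,BY}.
In particular, a left finite semibrick has at most $n$ elements.

If $K$ is not algebraically closed, each brick carries a nontrivial invariant,
its division algebra.
For arbitrary bricks, the simple modules say little about this invariant:
over the Kronecker algebra, every finite simple field extension of $K$ occurs.
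On the other hand, Ringel \cite{Ringel2} proved that, over a hereditary algebra,
the modules in a complete exceptional sequence have
the same endomorphism rings as the simple modules, up to order.

For general $A$, Asai compared the diagonal matrices $\boldsymbol{D}$ and
$\boldsymbol{D}'$ which list the dimensions of the endomorphism rings of
the simple modules and of the objects in a 2-term simple-minded collection.
He proved that they have the same Smith normal form,
and left open whether they agree up to reordering \cite[Subsection 2.4]{Asai}.
This was known for the collections reached by mutations from
the simple modules or from their shifts \cite[Remark 7.7]{KY}.
However, the exchange quiver can have further components \cite{Terland}.
Our main result answers the question for all collections,
and determines the division algebras themselves.

\begin{Th}[Theorem \ref{main}]\label{intro_main}
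Let $\cX$ be a 2-term simple-minded collection in $\Db(\module A)$.
There exists a bijection $\iota$ from $\cX$ to the set of simple $A$-modules such that
\[
\End_{\Db(\module A)}(X) \cong \End_A(\iota X) \quad (X \in \cX)
\]
as $K$-algebras.
If a group acts on $A$ by $K$-semilinear automorphisms and preserves $\cX$,
then $\iota$ can be chosen equivariant.
\end{Th}

We obtain the following refinement of the bound on left finite semibricks.

\begin{Cor}[Corollary \ref{count}]
Let $\cS$ be a left finite or right finite semibrick, and $\Delta$ a division $K$-algebra.
The number of bricks in $\cS$ with endomorphism ring $\Delta$ is at most
the number of simple $A$-modules with endomorphism ring $\Delta$.
\end{Cor}

Our proof does not use mutations.
The endomorphism ring of a 2-term complex is the kernel of a derivation,
and the complex is presilting exactly when this derivation is surjective.
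In Section \ref{sec_der}, we prove the next result together with its equivariant version.

\begin{Th}[Theorem \ref{der}]\label{intro_der}
Let $R$ be a finite-dimensional $K$-algebra and
$d \colon R \to M$ a surjective $K$-linear derivation to an $R$-bimodule.
Then there exists an injection from the simple modules over the subalgebra $\Ker d$
to the simple $R$-modules which preserves endomorphism rings.
\end{Th}

The idea of treating a bimodule with a derivation one composition factor at a time
comes from the reduction algorithm for matrix problems of
Kleiner--Roiter and Drozd, in the form given by Crawley-Boevey \cite{CB}.

\medskip

The central open problems on semibricks concern algebras with infinitely many bricks.
It is conjectured that such an algebra has
\begin{itemize}
\item[(a)] an element of $K_0(\proj A)$ which is not the class of
a 2-term presilting complex (Demonet \cite[Question 3.49]{Demonet}),
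\item[(b)] an infinite semibrick (Enomoto \cite[Conjecture 5.12]{Enomoto}),
\item[(c)] infinitely many bricks of one length, if $K$ is algebraically closed
(the second brick-Brauer--Thrall conjecture, see \cite{MP1}).
\end{itemize}
Over an algebraically closed field, (a) implies (b) by \cite{Asai2},
and (a) implies (c) by \cite{MP2}.
We do not settle these conjectures for finite-dimensional algebras.
In Subsection \ref{sub_artin}, we show that they depend on
finite-dimensionality over a central field, as does our result on presilting complexes.

\begin{Th}[Theorem \ref{artin}]
There exists a hereditary two-sided Artinian ring with two simple modules and
infinitely many bricks for which \textup{(a), (b)} and \textup{(c)} all fail.
Its simple modules have algebraically closed endomorphism fields,
but it has a 2-term presilting complex whose endomorphism ring is a finite field.
\end{Th}

Subsection \ref{sub_dilog} concerns the labeling of the exchange quiver with bricks.
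For a Dynkin quiver, the labels generate the \textit{picture group} \cite{ITW},
whose relations are read off from the squares and pentagons of the exchange quiver.
Quantum dilogarithms satisfy the same relations,
and Hanson--Igusa \cite[Section 1]{HI} record the conjecture
that they satisfy no others. We show that this is false.

\begin{Th}[Theorem \ref{dilog}]
For every connected Dynkin quiver with at least three vertices,
the representation of the picture group by quantum dilogarithms is not faithful.
\end{Th}

\subsection{Notation}

Except in Section \ref{sec_ex}, algebras, modules and bimodules are
finite-dimensional over a field $K$, which acts centrally.
Modules are right modules, and $D:=\Hom_K(?,K)$.
We write $\simp R$ for the set of isoclasses of simple $R$-modules,
and $\ind X$ for the set of isoclasses of indecomposable direct summands of an object $X$.
A group acts on an algebra by ring automorphisms which map $K$ onto itself,
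not necessarily identically. Thus Galois actions are allowed.
Such a group acts on isoclasses of modules and complexes by twisting.
We cite \cite{Asai} with the numbering in which its introduction is Section 0.

\section{Kernels of Surjective Derivations}\label{sec_der}

Throughout this section, $\Gamma$ is a group.

\subsection{Labeled sets}

We first fix a language for comparing families of division algebras.

\begin{Def}
A \textit{labeled $\Gamma$-set} is a finite $\Gamma$-set
with a division $K$-algebra, called the label, attached to each element.
For labeled $\Gamma$-sets, we write $\Sigma \preceq \Sigma'$
if there exists an equivariant injection $\Sigma \to \Sigma'$
preserving the labels up to isomorphisms of $K$-algebras.
We write $\Sigma \cong \Sigma'$ if there exists such a bijection.
\end{Def}

If $\Gamma$ acts on an algebra $R$, we label $S \in \simp R$ with $\End_R(S)$.
Passing to the quotient by a $\Gamma$-stable nilpotent ideal does not change $\simp R$.

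If $X$ is a module or a bounded complex, we label $Y \in \ind X$ with
$\End(Y)/\rad \End(Y)$.
Suppose that $\Gamma$ acts on $X$ semilinearly,
and hence on $\End(X)$ by conjugation.
Sending $Y$ to the top of $\Hom(X,Y)$ gives
\begin{equation}\label{ind_sim}
\ind X \cong \simp \End(X).
\end{equation}

A \textit{derivation} from $R$ to an $R$-bimodule $M$ is a $K$-linear map
$d \colon R \to M$ with $d(rs)=d(r)s+rd(s)$. Its kernel is a subalgebra of $R$.
We say that $\Gamma$ \textit{acts on} $(R,M,d)$ if it acts on the algebra $R$
and additively on $M$, so that the two multiplications and $d$ are equivariant.

\begin{Th}\label{der}
Assume that $\Gamma$ acts on $(R,M,d)$ and that $d$ is surjective.
Then $\simp (\Ker d) \preceq \simp R$.
\end{Th}

The rest of this section is devoted to the proof.

\subsection{Hereditary algebras with two orbits}

We begin with an equivariant form of the classical description of
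rigid modules over hereditary algebras of rank two.
We use the following standard facts on a hereditary algebra $H$, see \cite{DR,ARS}.
\begin{itemize}
\item
We have $\Ext_H^1(X,Y) \cong D\Hom_H(Y,\tau X)$,
and $\tau$ is an equivalence from the modules without projective summands
to the modules without injective summands.
\item
On the classes of modules without projective summands,
$\tau$ acts as the Coxeter transformation.
This is the product of the simple reflections of $K_0(\module H)$ in an admissible order.
The reflections preserve the symmetrized Euler form $(?,?)$.
\item
If $H$ is connected, then either all indecomposable modules are preprojective,
or no indecomposable module is both preprojective and preinjective.
\end{itemize}

\begin{Lem}\label{hered}
Let $R_1,R_2$ be semisimple algebras, $N \ne 0$ an $R_2$-$R_1$-bimodule, and
$H:=\left[\begin{smallmatrix} R_2 & N \\ 0 & R_1 \end{smallmatrix}\right]$.
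Assume that $\Gamma$ acts on $H$ preserving $R_1$, $R_2$ and $N$,
and that it is transitive on $O_1:=\simp R_1$ and on $O_2:=\simp R_2$.
If $X \in \module H$ has a $\Gamma$-invariant isoclass and $\Ext_H^1(X,X)=0$,
then $\ind X \preceq O_1 \sqcup O_2$.
\end{Lem}

\begin{proof}
The algebra $H$ is hereditary, and $\simp H=O_1 \sqcup O_2$.
The modules in $O_1$ are projective, and those in $O_2$ are injective.
By transitivity and $N \ne 0$, no simple module is both projective and injective.
In particular, $\Gamma$ permutes the blocks of $H$ transitively.

By an \textit{orbit module}, we mean the direct sum of
a finite $\Gamma$-orbit of indecomposable modules.
Let $Y_0$ be the sum of the simple projective modules,
$Y_1$ the sum of the other indecomposable projective modules,
and $Y_{i+2}:=\tau^{-1}Y_i$.
Define $Z_0,Z_1$ dually with injective modules, and set $Z_{i+2}:=\tau Z_i$.
Each nonzero $Y_i$ is an orbit module, and $\ind Y_i$ is isomorphic to $O_1$ or $O_2$
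as a labeled $\Gamma$-set, according as $i$ is even or odd.
The same holds for $Z_i$ with $O_1$ and $O_2$ exchanged.
The support of an orbit module is $\Gamma$-stable.
Hence every orbit module other than $Y_0$ and $Z_0$ is sincere.

We first show that every orbit module $Y$ which is a direct summand of $X$
is some $Y_i$ or some $Z_i$.
Otherwise, no $\tau^jY$ $(j \in \Z)$ has a projective or an injective summand.
For $k=1,2$, let $s_k$ be the product of the commuting simple reflections
at the elements of $O_k$. It changes only the coordinates in $O_k$.
Applying $s_1$ and $s_2$ alternately to $v_0:=[Y]$ gives
a sequence $(v_j)_{j \in \Z}$ of $\Gamma$-invariant vectors,
which we index so that $v_{2j}=[\tau^jY]$.
Each $v_{2j+1}$ agrees with one of its two neighbors on $O_1$ and with the other on $O_2$.
Thus all $v_j$ have nonnegative integer coordinates.
Choose $v=v_j$ with the smallest sum of coordinates.
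The number $(v,[S])$ depends only on the orbit of $S \in \simp H$,
and neither $s_1$ nor $s_2$ decreases the sum of the coordinates of $v$.
Therefore $(v,[S]) \le 0$ for all $S$, and so $(v,v) \le 0$.
This contradicts $(v,v)=(v_0,v_0)=2\dim_K \End_H(Y)>0$.

Next, we show that we may assume that all these summands are among the $Y_i$.
This is clear if all indecomposable modules are preprojective.
Otherwise, $Z_l$ is nonzero and sincere for all $l \ge 1$.
For $i \ge 0$, let $\varepsilon \in \{0,1\}$ be its parity. Then
\[
D\Ext_H^1(Z_j,Y_i) \cong \Hom_H(Y_i,Z_{j+2})
\cong \Hom_H(Y_\varepsilon,Z_{j+2+i-\varepsilon}) \ne 0.
\]
Thus $X$ is preprojective or preinjective, and the two cases are dual.

Finally, let $j \ge i+2$ with $Y_j \ne 0$,
and put $l:=j-2-i+\varepsilon \ge \varepsilon$. Then
\[
D\Ext_H^1(Y_j,Y_i) \cong \Hom_H(Y_i,Y_{j-2}) \cong \Hom_H(Y_\varepsilon,Y_l).
\]
If $l=0$, then $\varepsilon=0$, and this space is nonzero.
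If $l>0$, then $Y_l \not\cong Y_0$, and $Y_l \not\cong Z_0$ because $Y_{l+2} \ne 0$.
So $Y_l$ is sincere, and the space is again nonzero.
Consequently, $\ind X \subset \ind Y_i \sqcup \ind Y_{i+1}$ for some $i$,
which gives the assertion.
\end{proof}

\subsection{Reduction to the hereditary case}

We call $M$ \textit{$\Gamma$-simple} if it is nonzero and
its only $\Gamma$-stable subbimodules are $0$ and $M$.

\begin{Lem}\label{semisimple}
Theorem \ref{der} holds if $R$ is semisimple and $M$ is $\Gamma$-simple.
\end{Lem}

\begin{proof}
For $a \in \simp R$, let $e_a$ be the corresponding central primitive idempotent.
We have $M=\bigoplus_{a,b} e_aMe_b$.
Since $M$ is $\Gamma$-simple, the pairs $(a,b)$ with $e_aMe_b \ne 0$
form a single $\Gamma$-orbit.
Let $O_1$ and $O_2$ be its images under the two projections.
They are $\Gamma$-orbits in $\simp R$.
Setting $f_k:=\sum_{a \in O_k}e_a$, we have $M=f_1Mf_2$.

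We claim that $O_1 \ne O_2$. Assume the contrary.
Every $r \in (1-f_1)R$ satisfies
\[
d(r)=d(1-f_1)\,r+(1-f_1)\,d(r)=0.
\]
Hence $d(f_1R)=M$, and $d(f_1)=d(1)=0$. It follows that $\dim_K M<\dim_K f_1R$.
On the other hand, let $a \in O_1$ and take $b$ with $e_aMe_b \ne 0$.
Since $a$ and $b$ lie in the same orbit,
$e_aR$ and $e_bR$ are matrix algebras of the same size $t$
over division algebras $\Delta_a$ and $\Delta_b$.
By Morita theory, $e_aMe_b$ is the space of $t \times t$ matrices over
a nonzero $\Delta_a$-$\Delta_b$-bimodule. Thus
\[
\dim_K e_aMe_b \ge t^2\dim_K \Delta_a=\dim_K e_aR.
\]
Summing over $a \in O_1$, we get $\dim_K M \ge \dim_K f_1R$, a contradiction.

Therefore $f_1f_2=0$, and $Mf_1=0$.
Put $m:=d(f_1)$, which is fixed by $\Gamma$.
Applying $d$ to $f_1r=rf_1$ gives $d(r)=rm-mr$ for all $r \in R$.
With $R_k:=f_kR$, we obtain
\[
\Ker d=(1-f_1-f_2)R \times E, \qquad
E:=\{(r_1,r_2) \in R_1 \times R_2 \mid r_1m=mr_2\}.
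\]
It remains to show that $\simp E \preceq O_1 \sqcup O_2$.

Let $N$ be the $R_2$-$R_1$-bimodule of left $R_1$-linear maps $M \to R_1$,
and define $H$ as in Lemma \ref{hered}.
Since $M$ is projective as a left $R_1$-module,
$\Hom_{R_1}(N,W) \cong W \otimes_{R_1} M$ for $W \in \module R_1$.
Thus an $H$-module is a triple $(V,W,h)$ with
$V \in \module R_2$, $W \in \module R_1$ and $h \in \Hom_{R_2}(V,W \otimes_{R_1} M)$.
Let $X:=(R_2,R_1,h)$ with $h(1)=1 \otimes m$.
The standard projective resolution of $X$ gives an exact sequence
\[
0 \to \End_H(X) \to R_1 \times R_2
\xrightarrow{(r_1,r_2) \mapsto r_1m-mr_2} M \to \Ext_H^1(X,X) \to 0.
\]
Hence $\End_H(X)=E$, and $\Ext_H^1(X,X)=0$ because $d$ is surjective.
Since $m$ is fixed, $\Gamma$ acts on $X$ semilinearly,
and this induces the given action on $E$.
Now \eqref{ind_sim} and Lemma \ref{hered} give
$\simp E \cong \ind X \preceq O_1 \sqcup O_2$.
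\end{proof}

\begin{proof}[Proof of Theorem \ref{der}]
We use induction on $\dim_K M$. The case $M=0$ is trivial.

Assume that $M$ has a $\Gamma$-stable subbimodule $M'$ with $0 \ne M' \ne M$.
Let $R':=d^{-1}(M')$, the kernel of the surjective derivation $R \to M/M'$.
The restriction $R' \to M'$ of $d$ is a surjective derivation with kernel $\Ker d$.
The group $\Gamma$ acts on both, so the induction hypothesis gives
$\simp(\Ker d) \preceq \simp R' \preceq \simp R$.

Thus we may assume that $M$ is $\Gamma$-simple. Put $J:=\rad R$.
Then $JM$ and $MJ$ are proper $\Gamma$-stable subbimodules, so they vanish.
For $r \in R$ and $x \in J$, we get $d(rx)=r\,d(x)$ and $d(xr)=d(x)\,r$.
Therefore $d(J)$ is a $\Gamma$-stable subbimodule, and it is $M$ or $0$.

If $d(J)=M$, then $R=\Ker d+J$.
So $\Ker d \to R/J$ is surjective with nilpotent kernel,
and $\simp(\Ker d) \cong \simp R$.

If $d(J)=0$, then $J$ is a nilpotent ideal of $\Ker d$,
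and $(\Ker d)/J$ is the kernel of the induced derivation $R/J \to M$.
Lemma \ref{semisimple} completes the proof.
\end{proof}

\section{Semibricks and Simple-Minded Collections}\label{sec_smc}

In this section, $A$ is an algebra with $n$ simple modules,
and $G$ is a group acting on $A$. The group may be trivial.

\subsection{Bijections}

A complex $P=(P^{-1} \to P^0)$ in $\Kb(\proj A)$ is \textit{2-term presilting}
if $\Hom(P,P[1])=0$.
It is \textit{2-term silting} if moreover it generates $\Kb(\proj A)$
as a thick subcategory.
A \textit{simple-minded collection} is a set $\cX$ of isoclasses of
pairwise Hom-orthogonal objects of $\Db(\module A)$ such that
their endomorphism rings are division algebras,
$\Hom(X,Y[i])=0$ for $X,Y \in \cX$ and $i<0$,
and $\cX$ generates $\Db(\module A)$ as a thick subcategory.
It is \textit{2-term} if its objects have cohomology only in degrees $-1$ and $0$.
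A semibrick is \textit{left finite} (resp.\ \textit{right finite})
if the smallest torsion class (resp.\ torsion-free class)
containing it is functorially finite.

We label the objects of semibricks and of simple-minded collections
with their endomorphism rings.

\begin{Th}\label{main}
We have the following relations of labeled $G$-sets.
\begin{itemize}
\item[(1)]
If $P$ is a 2-term presilting complex with a $G$-invariant isoclass,
then $\ind P \preceq \simp A$.
If $P$ is silting, then $\ind P \cong \simp A$.
\item[(2)]
If $\cX$ is a $G$-stable 2-term simple-minded collection, then $\cX \cong \simp A$.
\item[(3)]
If $\cS$ is a $G$-stable left finite or right finite semibrick,
then $\cS \preceq \simp A$.
\end{itemize}
\end{Th}

We recall the bijections needed for the proof.

\begin{Prop}\label{known}
The following assertions hold.
\begin{itemize}
\item[(1)] \cite{KY}, \cite[Corollary 4.3]{BY}, \cite[Proposition 4.8]{IY}
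A basic 2-term silting complex $P$ has $n$ indecomposable summands.
The category
\[
\cH_P:=\{X \in \Db(\module A) \mid \Hom(P,X[i])=0 \ (i \ne 0)\}
\]
is equivalent to $\module \End(P)$ by $\Hom(P,?)$.
Sending $P$ to the set of simple objects of $\cH_P$ is a bijection
from the isoclasses of basic 2-term silting complexes
to the 2-term simple-minded collections.
\item[(2)] \cite[Theorem 2.3]{Asai}
The maps $\cX \mapsto \cX \cap \module A$ and $\cX \mapsto \cX[-1] \cap \module A$
are bijections from the 2-term simple-minded collections to
the left finite and the right finite semibricks, respectively.
\end{itemize}
\end{Prop}

By their definitions, these bijections commute with twisting by elements of $G$.

\begin{proof}[Proof of Theorem \ref{main}]
(1)
We may assume that $P=(f \colon P^{-1} \to P^0)$ is minimal,
that is, $f$ is a radical morphism. Set
\[
R:=\End_A(P^0) \times \End_A(P^{-1}), \quad
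M:=\Hom_A(P^{-1},P^0), \quad d(r,s):=rf-fs.
\]
Here the first factor of $R$ acts on $M$ from the left and the second from the right.
Then $d$ is a derivation with cokernel $\Hom_{\Kb(\proj A)}(P,P[1])=0$,
and $\Ker d$ is the ring of chain maps $P \to P$.

Let $\Gamma$ be the group of pairs $(g,u)$, where $g \in G$ and
$u$ is an additive automorphism of the complex $P$ satisfying
$u(xa)=u(x)g(a)$ for $a \in A$.
Homotopy equivalent minimal complexes are isomorphic,
so the projection $\Gamma \to G$ is surjective.
The group $\Gamma$ acts on $(R,M,d)$ by conjugation,
and it acts on $\ind P$, $\ind P^0$ and $\ind P^{-1}$ through $G$.

Since $f$ is radical, the null-homotopic chain maps lie in $\rad R$,
so they form a nilpotent ideal of $\Ker d$.
Thus \eqref{ind_sim} and Theorem \ref{der} give
\[
\ind P \cong \simp(\Ker d) \preceq \simp R \cong \ind P^0 \sqcup \ind P^{-1}.
\]
The image of $d$ consists of radical morphisms, and it is all of $M$.
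Hence $P^0$ and $P^{-1}$ have no common indecomposable summand.
Taking tops, we obtain $\ind P^0 \sqcup \ind P^{-1} \preceq \simp A$.
This proves the first assertion.
The second follows because both sets have $n$ elements.

(2)
Let $P$ be the basic 2-term silting complex corresponding to $\cX$.
Its isoclass is $G$-invariant.
By Proposition \ref{known} (1), each $X \in \cX$ has a unique $Y \in \ind P$
with $\Hom(Y,X) \ne 0$, and $\End(X) \cong \End(Y)/\rad \End(Y)$.
The map $X \mapsto Y$ is an equivariant bijection.
So $\cX \cong \ind P \cong \simp A$ by (1).

(3)
By Proposition \ref{known} (2), $\cS$ or $\cS[1]$ is contained in
a $G$-stable 2-term simple-minded collection. Now apply (2).
\end{proof}

For the trivial group, we get the following statements.

\begin{Cor}\label{count}
The following assertions hold.
\begin{itemize}
\item[(1)]
If $\cS$ is a left finite or right finite semibrick
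and $\Delta$ is a division $K$-algebra, then
\[
\#\{S \in \cS \mid \End_A(S) \cong \Delta\} \le
\#\{S \in \simp A \mid \End_A(S) \cong \Delta\}.
\]
\item[(2)]
If $C$ is the endomorphism algebra of a 2-term silting complex,
then $C/\rad C$ and $A/\rad A$ are Morita equivalent over $K$.
\end{itemize}
\end{Cor}

\subsection{Grothendieck groups}

Let $S_1,\ldots,S_n$ be the simple $A$-modules and
$\{X_1,\ldots,X_n\}$ a 2-term simple-minded collection. Set
\[
\boldsymbol{D}:=\operatorname{diag}(\dim_K \End(S_i))_{i}, \qquad
\boldsymbol{D}':=\operatorname{diag}(\dim_K \End(X_i))_{i}.
\]
In \cite[Subsection 2.4]{Asai}, it is shown that
$\boldsymbol{G}^{\mathrm{T}}\boldsymbol{D}\boldsymbol{C}=\boldsymbol{D}'$,
where $\boldsymbol{G},\boldsymbol{C} \in \mathrm{GL}_n(\Z)$
are the matrices of g-vectors and c-vectors.
Theorem \ref{main} (2) answers the question raised there.

\begin{Cor}
The objects $X_i$, together with the corresponding summands of the silting complex,
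can be numbered so that $\boldsymbol{D}'=\boldsymbol{D}$.
With this numbering,
$\boldsymbol{G}^{\mathrm{T}}\boldsymbol{D}\boldsymbol{C}=\boldsymbol{D}$.
\end{Cor}

\begin{Rem}
The isomorphisms of Grothendieck groups do not give these results.
For example, $\operatorname{diag}(1,6)$ and $\operatorname{diag}(2,3)$
have the same Smith normal form.
Similarly, a $G$-stable collection $\cX$ gives an isomorphism
$\Z[\cX] \cong \Z[\simp A]$ of permutation modules,
but nonisomorphic $G$-sets can have isomorphic permutation modules over $\Z$ \cite{Scott}.
\end{Rem}

\section{Examples}\label{sec_ex}

\subsection{Semibricks for an Artinian ring}\label{sub_artin}

The dimension count in Lemma \ref{semisimple} has no analogue for Artinian rings.
Indeed, $x \mapsto x-x^p$ is a surjective derivation from an algebraically closed field
of characteristic $p$ to a twisted bimodule, and its kernel is $\F_p$.
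Rings of this kind with few simple modules go back to Cozzens \cite{Cozzens},
and the corresponding bimodules were studied by Ringel \cite{Ringel1}.
We determine the bricks and the semibricks in one such case.

Let $k$ be an algebraically closed field of characteristic $p>0$ and $\sigma(x):=x^p$.
Let $k_\sigma$ be the $k$-bimodule $k$ with the left action twisted by $\sigma$, and set
\[
\Lambda:=\begin{bmatrix} k & k \oplus k_\sigma \\ 0 & k \end{bmatrix}.
\]
This ring is hereditary, and it is Artinian on both sides because $\sigma$ is bijective.
A finitely generated $\Lambda$-module is a quadruple $X=(V,W,a,b)$
of finite-dimensional $k$-spaces $V,W$, a linear map $a \colon V \to W$
and a $\sigma$-semilinear map $b \colon V \to W$.
Its dimension vector is $(v,w):=(\dim_k V,\dim_k W)$.
Both simple modules have endomorphism ring $k$.

\begin{Th}\label{artin}
The ring $\Lambda$ has the following properties.
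\begin{itemize}
\item[(1)]
It has infinitely many bricks, and at most three of each length.
\item[(2)]
Every semibrick has at most three elements.
\item[(3)]
Every element of $K_0(\proj \Lambda)$ is the class of a 2-term presilting complex.
\item[(4)]
There exists a 2-term presilting complex with endomorphism ring $\F_p$.
\end{itemize}
\end{Th}

\begin{proof}
For modules $X$ and $X'$, the groups $\Hom_\Lambda(X,X')$ and $\Ext_\Lambda^1(X,X')$
are the kernel and the cokernel of the map
\[
(f,g) \mapsto (ga-a'f,\ gb-b'f),
\]
where $f \colon V \to V'$ and $g \colon W \to W'$ are linear.
In coordinates, this is a homomorphism of algebraic groups
$k^{vv'+ww'} \to k^{2vw'}$.
Put $\chi(X,X'):=vv'+ww'-2vw'$.
Writing $\dim$ for the dimension of an algebraic group, we obtain
\begin{equation}\label{euler}
\dim \Hom_\Lambda(X,X') \ge \chi(X,X'),
\quad \text{with equality if and only if } \Ext_\Lambda^1(X,X')=0.
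\end{equation}

For $l \ge 0$, define $Y_l$ of dimension vector $(l,l+1)$ by
\[
a(x_1,\ldots,x_l)=(x_1,\ldots,x_l,0), \qquad
b(x_1,\ldots,x_l)=(0,x_1^p,\ldots,x_l^p),
\]
and $Z_l$ of dimension vector $(l+1,l)$ by
\[
a(x_1,\ldots,x_{l+1})=(x_1,\ldots,x_l), \qquad
b(x_1,\ldots,x_{l+1})=(x_2^p,\ldots,x_{l+1}^p).
\]
A morphism $Y_l \to Y_m$ is an $(m+1) \times (l+1)$ matrix $(g_{ij})$ with
$g_{i+1,j+1}=g_{ij}^p$ and $g_{m+1,j}=g_{1,j+1}=0$ for $1 \le i \le m$, $1 \le j \le l$.
Each diagonal with $0 \le i-j \le m-l$ has one free parameter, and the others vanish.
The same calculation applies to morphisms $Z_m \to Z_l$.
Thus $Y_l$ and $Z_l$ are bricks, and
\[
\dim \Hom_\Lambda(Y_l,Y_m)=\dim \Hom_\Lambda(Z_m,Z_l)=\max\{0,m-l+1\}.
\]
Since $\chi(Y_l,Y_m)=\chi(Z_m,Z_l)=m-l+1$,
the modules $Y_l \oplus Y_{l+1}$ and $Z_l \oplus Z_{l+1}$
have no self-extensions by \eqref{euler}.
We also have three bricks
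\[
U:=(k,k,1,\sigma), \qquad U_0:=(k,k,0,\sigma), \qquad U_\infty:=(k,k,1,0).
\]
Here $\End_\Lambda(U)=\{x \in k \mid x=x^p\}=\F_p$,
so $\Ext_\Lambda^1(U,U)=0$ by \eqref{euler}.

(1)
We show that there are no other bricks.
Let $X$ be a brick with dimension vector $(v,w)$.

Assume that $v \ne w$. Then $\dim \End_\Lambda(X) \ge (v-w)^2>0$.
The identity component of $\End_\Lambda(X)$ is a nonzero ideal,
so $\End_\Lambda(X)$ is connected.
The group $\Aut_\Lambda(X)$ is affine, and it is the complement of one point
in the smooth connected affine variety $\End_\Lambda(X)$.
Hence it has dimension one.
So the orbit of $X$ under $\mathrm{GL}_v \times \mathrm{GL}_w$
has dimension $v^2+w^2-1$ in an affine space of dimension $2vw$.
Thus $|v-w|=1$ and the orbit is dense.
There is at most one dense orbit, so $X$ is some $Y_l$ or $Z_l$.

Assume that $v=w$ and that $a$ is not bijective.
Take $0 \ne x \in \Ker a$ and a linear form $\varphi \ne 0$ on $W$ with $\varphi a=0$.
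Since $X$ has no simple direct summand, $b(x) \ne 0$ and $\varphi b \ne 0$.
Then $x$ generates a submodule isomorphic to $U_0$,
and $(\sigma^{-1}\varphi b,\varphi)$ is a surjection $X \to U_0$.
The composite $X \to U_0 \to X$ is nonzero, so $X \cong U_0$.
In the same way, $X \cong U_\infty$ if $b$ is not bijective.
If $a$ and $b$ are bijective, then $V$ has a basis fixed by $a^{-1}b$
by Lang's theorem \cite{Lang}.
Thus $X \cong U^{\oplus v}$, and $X \cong U$.

(2)
Let $U'$ be one of $U,U_0,U_\infty$. We have
\[
\chi(Y_l,U')=\chi(U',Z_l)=1, \qquad \chi(Y_l,Z_m)=l+m,
\]
and $\chi(Y_l,Y_m)=\chi(Z_m,Z_l)>0$ for $l \le m$.
By \eqref{euler}, a semibrick with at least two elements
is $\{Y_0,Z_0\}$ or a subset of $\{U,U_0,U_\infty\}$.

(3)
Identify $K_0(\proj \Lambda)$ with $\Z^2$ by dimension vectors.
Every element of $\Z_{\ge 0}^2$ is the dimension vector of a module of the form
$Y_l^{\oplus s} \oplus Y_{l+1}^{\oplus t}$,
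$Z_l^{\oplus s} \oplus Z_{l+1}^{\oplus t}$ or $U^{\oplus s}$.
These modules have no self-extensions,
so their minimal projective resolutions are 2-term presilting.
The indecomposable projective modules are $Y_0$ and $Y_1$.
The other elements of $\Z^2$ are nonnegative integer combinations of
the classes of the summands of one of the 2-term presilting objects
$Y_0 \oplus Y_1[1]$, $Y_1[1] \oplus Y_0[1]$ and $Y_0[1] \oplus Z_0$.

(4)
Take the minimal projective resolution of $U$.
\end{proof}

\subsection{Brick labels and quantum dilogarithms}\label{sub_dilog}

Let $Q$ be a connected simply-laced Dynkin quiver with
simple roots $\alpha_1,\ldots,\alpha_n$.
The bricks over its path algebra correspond to the positive roots.
The picture group $G(Q)$ has a generator $x_\beta$ for each positive root $\beta$,
and a square or pentagon relation for each semibrick with two elements.
It is the fundamental group of an aspherical CW complex of dimension $n$ \cite{ITW,IT}.
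In particular, it has no subgroup isomorphic to $\Z^{n+1}$.

Let $\lambda$ be the antisymmetrized Euler form of $Q$.
Consider the algebra of formal series in symbols $y^\alpha$
$(\alpha \in \Z_{\ge 0}^n)$ over $\mathbb{Q}(q^{1/2})$, with
$y^\alpha y^\beta=q^{\lambda(\alpha,\beta)/2}y^{\alpha+\beta}$.
For $\alpha \ne 0$, the \textit{quantum dilogarithm} is the unit
\[
\E(\alpha):=\sum_{j \ge 0}
\frac{q^{j^2/2}\,y^{j\alpha}}{(q^j-1)(q^j-q)\cdots(q^j-q^{j-1})}.
\]
The elements $\E(\alpha)$ and $\E(\beta)$ commute if $\lambda(\alpha,\beta)=0$.
If $\lambda(\alpha,\beta)=1$, they satisfy the pentagon identity of
Sch\"utzenberger, Faddeev--Volkov and Faddeev--Kashaev, see \cite{Keller}:
\begin{equation}\label{pentagon}
\E(\alpha)\E(\beta)=\E(\beta)\E(\alpha+\beta)\E(\alpha).
\end{equation}
Let $\cD(Q)$ be the group generated by $\E(\beta)$ for the positive roots $\beta$.
With the appropriate sign of $\lambda$,
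the assignment $x_\beta \mapsto \E(\beta)$ defines a surjection $G(Q) \to \cD(Q)$.
The conjecture recorded in \cite[Section 1]{HI} says that it is injective.

\begin{Th}\label{dilog}
If $n \ge 3$, then $\cD(Q)$ contains free abelian groups of every finite rank.
In particular, the surjection $G(Q) \to \cD(Q)$ is not injective.
\end{Th}

\begin{proof}
Number the vertices so that $2$ is adjacent to $1$ and $3$.
Then $\lambda(\alpha_1,\alpha_3)=0$, and
$\varepsilon_i:=\lambda(\alpha_i,\alpha_2) \in \{1,-1\}$ for $i=1,3$.
For $s,t \ge 0$, put $\gamma_{s,t}:=s\alpha_1+\alpha_2+t\alpha_3$.
We have $\lambda(\alpha_i,\gamma_{s,t})=\varepsilon_i$ for $i=1,3$.
Hence \eqref{pentagon} and induction on $s+t$ give
$\E(\gamma_{s,t}) \in \cD(Q)$ for all $s,t$,
although most $\gamma_{s,t}$ are not roots. Moreover,
\[
\lambda(\gamma_{s,t},\gamma_{s',t'})=\varepsilon_1(s-s')+\varepsilon_3(t-t').
\]

Fix $m \ge 0$. For $0 \le j \le m$, set $\delta_j:=\gamma_{j,m-j}$
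if $\varepsilon_1=\varepsilon_3$, and $\delta_j:=\gamma_{j,j}$ otherwise.
The elements $\E(\delta_j)$ commute with each other.
The vectors $\delta_j$ are distinct, and each has $\alpha_2$-coordinate $1$.
Therefore the coefficient of $y^{\delta_i}$ in $\prod_j \E(\delta_j)^{c_j}$
is $c_i\,q^{1/2}/(q-1)$ for all $c_0,\ldots,c_m \in \Z$.
So these elements generate a free abelian group of rank $m+1$.
\end{proof}

\begin{thebibliography}{MMM}

\bibitem[AIR]{AIR}
T.~Adachi, O.~Iyama, I.~Reiten,
\textit{$\tau$-tilting theory},
Compos. Math. \textbf{150} (2014), 415--452.

\bibitem[As1]{Asai}
S.~Asai,
\textit{Semibricks},
Int. Math. Res. Not. IMRN (2020), no.~16, 4993--5054.

\bibitem[As2]{Asai2}
S.~Asai,
\textit{Bicompact torsion classes and conjectures on brick infinite algebras},
arXiv:2604.04505.

\bibitem[ARS]{ARS}
M.~Auslander, I.~Reiten, S.~O.~Smal{\o},
\textit{Representation Theory of Artin Algebras},
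Cambridge University Press, 1995.

\bibitem[BY]{BY}
T.~Br\"ustle, D.~Yang,
\textit{Ordered exchange graphs},
in: Advances in Representation Theory of Algebras, Eur. Math. Soc., 2013, 135--193.

\bibitem[Co]{Cozzens}
J.~H.~Cozzens,
\textit{Homological properties of the ring of differential polynomials},
Bull. Amer. Math. Soc. \textbf{76} (1970), 75--79.

\bibitem[CB]{CB}
W.~W.~Crawley-Boevey,
\textit{Matrix problems and Drozd's theorem},
in: Topics in Algebra, Banach Center Publ. \textbf{26}, Part 1 (1990), 199--222.

\bibitem[De]{Demonet}
L.~Demonet,
\textit{Combinatorics of mutations in representation theory},
habilitation thesis, 2017.

\bibitem[DR]{DR}
V.~Dlab, C.~M.~Ringel,
\textit{Indecomposable representations of graphs and algebras},
Mem. Amer. Math. Soc. \textbf{6} (1976), no.~173.

\bibitem[En]{Enomoto}
H.~Enomoto,
\textit{Monobrick, a uniform approach to torsion-free classes and wide subcategories},
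Adv. Math. \textbf{393} (2021), 108113.

\bibitem[HI]{HI}
E.~J.~Hanson, K.~Igusa,
\textit{$\tau$-cluster morphism categories and picture groups},
Comm. Algebra \textbf{49} (2021), no.~10; arXiv:1809.08989.

\bibitem[IT]{IT}
K.~Igusa, G.~Todorov,
\textit{Signed exceptional sequences and the cluster morphism category},
arXiv:1706.02041.

\bibitem[ITW]{ITW}
K.~Igusa, G.~Todorov, J.~Weyman,
\textit{Picture groups of finite type and cohomology in type $A_n$},
arXiv:1609.02636.

\bibitem[IY]{IY}
O.~Iyama, D.~Yang,
\textit{Silting reduction and Calabi--Yau reduction of triangulated categories},
Trans. Amer. Math. Soc. \textbf{370} (2018), 7861--7898.

\bibitem[Ke]{Keller}
B.~Keller,
\textit{On cluster theory and quantum dilogarithm identities},
in: Representations of Algebras and Related Topics, Eur. Math. Soc., 2011, 85--116.

\bibitem[KY]{KY}
S.~Koenig, D.~Yang,
\textit{Silting objects, simple-minded collections, t-structures and
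co-t-structures for finite-dimensional algebras},
Doc. Math. \textbf{19} (2014), 403--438.

\bibitem[La]{Lang}
S.~Lang,
\textit{Algebraic groups over finite fields},
Amer. J. Math. \textbf{78} (1956), 555--563.

\bibitem[MP1]{MP1}
K.~Mousavand, C.~Paquette,
\textit{On the bricks (Schur representations) of finite dimensional algebras},
arXiv:2508.11789.

\bibitem[MP2]{MP2}
K.~Mousavand, C.~Paquette,
\textit{A proof of the second brick-Brauer--Thrall conjecture for $E$-infinite algebras},
arXiv:2609.31417.

\bibitem[Ri1]{Ringel1}
C.~M.~Ringel,
\textit{Representations of $K$-species and bimodules},
J. Algebra \textbf{41} (1976), 269--302.

\bibitem[Ri2]{Ringel2}
C.~M.~Ringel,
\textit{The braid group action on the set of exceptional sequences
of a hereditary Artin algebra},
Contemp. Math. \textbf{171} (1994), 339--352.

\bibitem[Sc]{Scott}
L.~L.~Scott,
\textit{Integral equivalence of permutation representations},
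in: Group Theory (Granville, OH, 1992), World Scientific, 1993, 262--274.

\bibitem[Te]{Terland}
H.~U.~Terland,
\textit{Identifying components of mutation quivers},
preprint, 2021.

\end{thebibliography}

\end{document}
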